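\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\frakt}{\mathfrak{t}}
\newcommand{\ov}{\overline}
\newcommand{\Et}{\widetilde{E}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\MVol}{MultiVol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Fix}{Fix}
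\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\im}{Im}

\title{Extremal amoebas of half-dimensional varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14T20; 14P25; 14M25}

\begin{document}

\begin{abstract}
Simple Harnack curves exist in every degree, and their amoebas have the largest possible area. Mikhalkin extended the area bound to $n$-dimensional subvarieties of $(\C^\ast)^{2n}$ and asked whether multiHarnack varieties, those of largest multivolume, exist in higher degree. We show that, for $n\geq 2$, a smooth complete intersection in $\PP^{2n}$ that is transverse to the toric boundary is multiHarnack only if it is linear. We also show that, for $n\geq2$, Mikhalkin's volume bound is not attained by any variety whose amoeba map has finite fibers. This covers every subvariety of $\PP^{2n}$, however singular, that meets the torus orbits properly. Both results come from a family of real curves that every multiHarnack variety of positive multivolume contains.
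\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $V$ be an irreducible closed subvariety of dimension $n$ of the torus $T=(\C^\ast)^{2n}$. Its \emph{amoeba} $\calA$ is the image of the \emph{amoeba map} $\Log\colon V\rightarrow\R^{2n}$, $z\mapsto(\log\vert z_i\vert)_i$. The \emph{multivolume} $\MVol(\calA)$ is the integral over $\R^{2n}$ of the number of preimages. Write $\ov V$ for the complex conjugate of $V$, and $\alpha(V)$ for the number of points of $V\cap t\ov V$ for general $t\in T$. In \cite[Lemma 6 and Corollary 7]{Mi17} Mikhalkin proves that
\begin{equation}\label{eq_bounds}
2\Vol(\calA)\ \leq\ \MVol(\calA)\ \leq\ \pi^{2n}\alpha(V) \ .
\end{equation}
He calls $V$ \emph{multiHarnack} if the second inequality is an equality. We say that $V$ has \emph{maximal volume} if $\alpha(V)>0$ and both are equalities.

For $n=1$ the bound on the area is due to Passare and Rullg\aa rd \cite{PR}. By \cite{MR} it is attained exactly by the translates of the simple Harnack curves of \cite{Mi00}, and multiHarnack curves are studied in \cite{La}. In particular, in every degree there are smooth plane curves of maximal volume that are transverse to the coordinate lines. For $n\geq 2$ this raises two questions:
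\begin{enumerate}
\item Are there multiHarnack varieties of higher degree \cite[Problem 3.3]{Mi17}? In particular, do they occur, as Harnack curves do, among the nondegenerate complete intersections in projective space?
\item Are there varieties of maximal volume (see \cite[Section 1]{Ni})?
\end{enumerate}

\subsection{MultiHarnack varieties}
General linear spaces are multiHarnack \cite[Proposition 8]{Mi17}. If degenerate behavior at the toric boundary is allowed, there are further examples. Products of Harnack curves are multiHarnack, and the recent preprint \cite{RS} constructs, among other surfaces, multiHarnack intersections of a hyperplane and a quadric in $\PP^4$. Theorem \ref{thm_linear} below shows that such degeneracy cannot be avoided.

Call a subvariety $X\subseteq\PP^{2n}$ \emph{transverse} if it is smooth and transverse to every $T$-orbit.

\begin{theorem}\label{thm_linear}
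Let $X\subseteq\PP^{2n}$ be a transverse subvariety of dimension $n\geq2$ with $H^1(X,\calO_X)=0$. Then $V=X\cap T$ is multiHarnack if and only if $X$ is a linear space.
\end{theorem}

Complete intersections of dimension at least two satisfy $H^1(X,\calO_X)=0$, and B\'ezout's theorem gives $\alpha(V)\leq(\deg X)^2$. So we obtain a negative answer to the second part of Question (1) in all dimensions and multidegrees.

\begin{corollary}\label{cor_ci}
Let $n\geq2$ and let $X\subseteq\PP^{2n}$ be a transverse complete intersection of hypersurfaces of degrees $d_1,\ldots,d_n$, not all equal to one. Then $X\cap T$ is not multiHarnack, and
\[
\MVol(\calA)<\pi^{2n}(d_1\cdots d_n)^2 \ .
\]
\end{corollary}

Brugall\'e, Mikhalkin, Risler, and Shaw \cite{BMRS} have shown that another generalization of Harnack curves, the torically maximal hypersurfaces, consists only of hyperplanes in higher dimension. Theorem \ref{thm_linear} is the half-dimensional counterpart of their result. The two notions are compared in \cite[Remark 3.4]{Mi17}.

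\subsection{Amoebas of maximal volume}
Nisse \cite{Ni} shows that, for $n\geq2$, a smooth complete intersection of maximal volume cannot be real, and that no plane in general position in $(\C^\ast)^4$ has maximal volume. Our second result applies in every dimension and degree, and allows arbitrary singularities.

\begin{theorem}\label{thm_volume}
Let $n\geq2$ and suppose that $\alpha(V)>0$. If the amoeba map of $V$ has finite fibers, then
\[
\Vol(\calA)<\frac{\pi^{2n}}{2}\,\alpha(V) \ .
\]
\end{theorem}

The fibers are finite whenever the closure of $V$ in $\PP^{2n}$ meets the torus orbits properly. We therefore obtain the following strict form of the bound in \cite[Corollary 3]{Mi17}.

\begin{corollary}\label{cor_volume}
Let $X\subseteq\PP^{2n}$ be a subvariety of dimension $n\geq2$ and degree $d$ that is disjoint from all coordinate subspaces of dimension $n-1$. Then the amoeba of $X\cap T$ has volume strictly less than $\pi^{2n}d^2/2$.
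\end{corollary}

\subsection{Complements}

\subsubsection{The method}
Both theorems rest on the quotient map $\Phi\colon V\times\ov V\rightarrow T$, $(z,w)\mapsto z/w$. The multiHarnack property says that almost all fibers of $\Phi$ over the unit torus are real. In Section \ref{sec_curves} we deduce that $\Phi$ contracts a divisor, whose fibers are curves in $V$.

For Theorem \ref{thm_linear} we bound the degree of this divisor on such a curve from both sides. The two bounds agree, and this forces the curve to be a line. For Theorem \ref{thm_volume} we construct an analogue of the gradient of the Ronkin function of \cite{PR}. Its restriction to one of the curves has boundary values that are impossible once $n\geq2$.

\subsubsection{What remains open}
Theorem \ref{thm_volume} does not decide Question (2) for varieties whose amoeba map has an infinite fiber. We also do not know whether the assumption $H^1(X,\calO_X)=0$ can be removed from Theorem \ref{thm_linear}. It enters only in Lemma \ref{lem_upper}.

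\subsection{Conventions}
Varieties are complex and irreducible, and a bar always denotes complex conjugation. We write $S=(S^1)^{2n}\subseteq T$. Using logarithmic coordinates, we identify every tangent space of $T$ with $\frakt=\C^{2n}$. The differentials of $\Log$ and $\Arg$ are then the real and the imaginary part, so they have the same rank on every complex subspace of $\frakt$.

A point of $\R^{2n}$ is a \emph{regular value} if it is not the image of a singular point of $V$ or of a critical point of the amoeba map. The amoeba map is proper, so the regular values form a dense open set, on which the number of preimages is locally constant. This number is bounded. For $z$ over a regular value, $\sgn(z)=\pm1$ is the sign of the Jacobian of $\Log$ at $z$. The signs in a regular fiber add up to zero \cite[Corollary 7]{Mi17}.

Images of algebraic sets under $\Log$ are semialgebraic in the coordinates $\vert z_i\vert$. We use the dimension theory of semialgebraic sets \cite{BCR} freely.

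\section{The quotient map}\label{sec_quotient}

In this section we rephrase the multiHarnack property in terms of
\[
\Phi\colon V\times\ov V\longrightarrow T, \qquad (z,w)\longmapsto z/w \ .
\]
This morphism has degree $\alpha(V)$. It intertwines the antiholomorphic involution $\kappa(z,w)=(\ov w,\ov z)$ with the involution $t\mapsto1/\ov t$. Fixed points of these involutions are called \emph{real}. The real points of $T$ form the unit torus $S$, and those of $V\times\ov V$ are the pairs $(z,\ov z)$.

\begin{lemma}\label{lem_real}
The variety $V$ is multiHarnack if and only if, for almost every $t\in S$, all points of $\Phi^{-1}(t)$ are real.
\end{lemma}

\begin{proof}
By \cite[Corollary 5]{Mi17}, the multivolume is the integral over $p\in(\R/\pi\Z)^{2n}$ of the number of $z\in V$ with $\Arg z\equiv p$ modulo $\pi$. This is the number of real points of $\Phi^{-1}(e^{2ip})$. For almost all $p$ this fiber has exactly $\alpha(V)$ points.
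\end{proof}

The next lemma is a local analytic version of the theorem of Kummer and Shamovich \cite{KS} that real fibered morphisms of smooth varieties are unramified at real points. We include a proof.

\begin{lemma}\label{lem_unramified}
Let $f\colon M\rightarrow M'$ be a holomorphic map of complex manifolds of the same dimension that commutes with antiholomorphic involutions. Suppose that almost every real point of $M'$ has only real preimages. If $p\in M$ is isolated in its fiber and $f(p)$ is real, then $p$ is real and $f$ is a local isomorphism at $p$.
\end{lemma}

\begin{proof}
Near $p$ the map $f$ is finite and open. A non-real point of this neighborhood with real image would thus produce an open set of real points with non-real preimages. Hence $p$ is real, and so are all nearby preimages of real points.

Choose real coordinates $x$ and $y$ centered at $p$ and $f(p)$. Let $\sigma(y)$ be the sum of $\sum_ix_i^2$ over the nearby preimages of $y$, counted with multiplicity. The function $\sigma$ is holomorphic, vanishes at $0$, and is nonnegative for real $y$. So $\sigma(y)\leq C\vert y\vert^2$ for small real $y$. For small real $x$ we obtain $\vert x\vert^2\leq\sigma(f(x))\leq C\vert f(x)\vert^2$, and therefore $df_p$ is invertible.
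\end{proof}

\section{Real curves on multiHarnack varieties}\label{sec_curves}

Throughout this section $V$ is multiHarnack and $\alpha(V)>0$.

\subsection{The contracted divisor}
The amoeba has positive and finite volume, so its boundary has dimension $2n-1$. Every point of $V$ over this boundary is singular or critical. The singular locus has real dimension at most $2n-2$, and the critical locus has real dimension at most $2n-1$. Consequently the smooth locus of $V$ contains a connected Nash submanifold $\Sigma$ of dimension $2n-1$ that consists of critical points and on which $\Log$ is an immersion.

Let $E\subseteq V\times\ov V$ be the Zariski closure of $\{(z,\ov z)\mid z\in\Sigma\}$. It is a $\kappa$-invariant irreducible divisor. Let $Z\subseteq T$ be the Zariski closure of $\Phi(E)$. Then $Z\cap S$ is Zariski dense in $Z$.

\begin{proposition}\label{prop_E}
We have $\dim Z=2n-2$. At a general point of $E$, the kernel of $d\Phi$ is spanned by a vector $(\xi,\xi)$. This vector is tangent to $E$, while $(\xi,0)$ and $(0,\xi)$ are not.
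\end{proposition}

\begin{proof}
For $z\in\Sigma$ the amoeba map has rank $2n-1$. Its kernel is thus spanned by $i\xi$ for some $\xi\in\R^{2n}$, and $i\xi\notin T_z\Sigma$. It follows that $T_zV\cap\ov{T_zV}=\C\xi$, so the kernel of $d\Phi$ at $(z,\ov z)$ is $\C(\xi,\xi)$.

By Lemmas \ref{lem_real} and \ref{lem_unramified}, the point $(z,\ov z)$ is not isolated in its fiber. The points that are not isolated in their fibers form a proper Zariski closed subset, so $E$ is a component of this subset. Hence the general fiber of $E\rightarrow Z$ has positive dimension. Since $d\Phi$ has corank one, this dimension is one, and $(\xi,\xi)$ is tangent to $E$.

For general $z\in\Sigma$ the $\kappa$-fixed tangent vectors of $E$ are the $(v,\ov v)$ with $v\in T_z\Sigma$. So $(i\xi,-i\xi)$ is not tangent to $E$, and then neither is $(\xi,0)$ or $(0,\xi)$. These conditions are Zariski open on $E$.
\end{proof}

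\subsection{The family of curves}\label{sec_family}
Choose a smooth projective $\kappa$-equivariant compactification $\widehat E$ of the smooth locus $E_{reg}$ on which the coordinates of $z$ and of $\Phi$ define morphisms to $\PP^1$. Call the zeros and poles of the coordinates of $z$ \emph{punctures}. Over a smooth dense open subset of $Z$, the variety $\widehat E$ is a smooth proper family of curves, the punctures are \'etale over the base, and $E_{reg}$ is dense in each fiber.

Fix a general $z_0\in\Sigma$. Let $\DD$ be a small ball in $Z$ around $z_0/\ov{z_0}$ that is invariant under $t\mapsto1/\ov t$, and set $\BB=\DD\cap S$, a real ball of dimension $2n-2$. Let $\calC\rightarrow\DD$ be the connected component of the family that contains $(z_0,\ov{z_0})$. Its fibers $C_t$ are compact connected Riemann surfaces. The punctures form disjoint sections, and each has a constant \emph{order vector} $\rho\in\Z^{2n}\setminus\{0\}$, given by the orders of the coordinates of $z$. Away from the punctures we have $z\in V$ and $z/t\in\ov V$.

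For $t\in\BB$ the involution $\kappa$ acts on $C_t$, and
\begin{equation}\label{eq_partner}
z(\kappa c)=t\cdot\ov{z(c)}, \qquad\text{so that}\qquad \Log z(\kappa c)=\Log z(c) \ .
\end{equation}
The map $z$ is injective on the complement of a finite subset of $C_t$. Hence $z(\kappa c)\neq z(c)$ for all but finitely many $c\in C_t\setminus\Fix\kappa$. Denote by $I$ the complement of the punctures in $\calC\vert_\BB$. It is a connected real-analytic manifold of dimension $2n$.

For $t\in\BB$ the subspace $T_tZ\subseteq\frakt$ is defined over $\R$. Choose a real linear map $P_t\colon\frakt\rightarrow\C^2$ with kernel $T_tZ$, and set
\[
\omega=(\omega_1,\omega_2)=P_t\big(d\log z\vert_{C_t}\big) \ .
\]
These forms have at most simple poles, located at the punctures, with residues $P_t(\rho)$.

\begin{proposition}\label{prop_family}
\begin{enumerate}[(i)]
\item The points $c\in I$ for which $\Log z(c)$ is a regular value are dense in $I$.
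\item For $t$ in a dense open subset of $\BB$, the forms $\omega_1$ and $\omega_2$ are linearly independent.
\item For such $t$, the map $\lambda=\omega_1/\omega_2\colon C_t\rightarrow\PP^1$ satisfies $\lambda^{-1}(\R\PP^1)\subseteq\Fix\kappa$.
\end{enumerate}
\end{proposition}

\begin{proof}
At $(z_0,\ov{z_0})$ the image of the differential of $z\colon I\rightarrow V$ contains $T_{z_0}\Sigma$ and $\C\xi$. So $z$ is a local diffeomorphism there. The critical locus of the amoeba map is nowhere dense, hence the Jacobian of $\Log\circ z$ does not vanish identically on $I$. Since it is real-analytic, this proves (i).

For (ii), consider the holomorphic map
\[
\Theta(c,c')=\Phi\big(z(c),\,z(c')/t\big)=t\cdot z(c)/z(c') \ ,
\]
defined on pairs of points $c,c'\in C_t$ other than punctures, with $t\in\DD$. The map $(c,c')\mapsto(z(c),z(c')/t)$ is a local isomorphism at the diagonal point over $z_0$, because $(\xi,0)$ is not tangent to $E$. As $\Phi$ is dominant, the image of $\Theta$ is Zariski dense in $T$.

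Let $T'\subseteq T$ be the subtorus spanned by the order vectors. A character that is trivial on $T'$ has no zeros or poles on $C_t$, and so is constant there. Thus $\Theta$ takes values in $Z\cdot T'$, and $Z\times T'\rightarrow T$ is dominant. For general $t$ the residues $P_t(\rho)$ therefore span $\C^2$, which gives (ii).

Suppose that (iii) fails. The set $\lambda^{-1}(\R\PP^1)$ has no isolated points. So there is a point $c_0\in C_t$, not a puncture, with $z(\kappa c_0)\neq z(c_0)$, at which $\lambda$ is real and both $\omega_2$ and $d\lambda$ are nonzero. Choose holomorphic coordinates $(u,g_1,g_2)$ on $T$ near $t$, with $u\in\C^{2n-2}$, that are real on $S$ and satisfy $Z=\{g_1=g_2=0\}$ and $i\,dg_t=P_t$. Let $(u,c)$ be coordinates on $\calC$ near $c_0$, and evaluate $\Theta$ on the pair of points $(u,c+s)$ and $(u,c)$. Then
\[
g_k\circ\Theta=s\cdot G_k(u,c,s) \qquad (k=1,2) \ ,
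\]
where $G_k\,dc=-i\omega_k$ on $C_t$ when $s=0$. The map
\[
(u,c,s)\longmapsto\big(u\circ\Theta,\ G_1/G_2,\ sG_2\big)
\]
has invertible differential at the point given by $c_0$ and $s=0$, and its value there is real. Hence $\Theta$ maps every neighborhood of $(c_0,c_0)$ onto a set that contains a nonempty open subset of $S$. But $(z(c_0),z(c_0)/t)$ is not a real point of $V\times\ov V$, by \eqref{eq_partner}. This contradicts Lemma \ref{lem_real}.
\end{proof}

\begin{corollary}\label{cor_lambda}
Let $t\in Z$ be general and let $C$ be any component of the fiber of $E$ over $t$. At a general point of $C$, the image of $d\Phi$ is the hyperplane $H=T_tZ\oplus\C\xi$. The rational map $\lambda\colon C\dashrightarrow\PP(\frakt/T_tZ)$ given by $H/T_tZ$ is not constant.
\end{corollary}

\begin{proof}
Consider the condition that $\xi\notin T_tZ$ and that $[\xi]\in\PP(\frakt/T_tZ)$ has nonzero derivative along the fiber. It is Zariski open on $E$, and it holds somewhere by Proposition \ref{prop_family} (ii). The image of $d\Phi$ has dimension $2n-1$ and contains both $T_tZ$ and $\xi$.
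\end{proof}

\section{Transverse varieties}\label{sec_transverse}

This section contains the proof of Theorem \ref{thm_linear}. Let $X\subseteq\PP^{2n}$ be as in its statement. We now write $z_0,\ldots,z_{2n}$ for the homogeneous coordinates, and $e_j\in\frakt$ for the vector field $z_j\,\partial/\partial z_j$. Any $2n$ of the $e_j$ form a basis of $\frakt$.

\subsection{The boundary}
Let $D_j=X\cap\{z_j=0\}$. These divisors are smooth, and they are connected since $n\geq2$. The letters $J$ and $J'$ will denote sets of $n$ indices. The intersection $D_J=\bigcap_{j\in J}D_j$ is finite and nonempty.

Let $N$ be the normal bundle of $X$. Transversality means that the natural map $\frakt\otimes\calO_X\rightarrow N$ is surjective. Its kernel $\calT$ is a vector bundle of rank $n$. The fiber of $\calT$ is $T_zV$ at a point $z\in V$, and it is the span of the $e_j$ with $j\in J$ at a point of $D_J$. So the image $\nu_j\in H^0(X,N)$ of $e_j$ is a nonzero section. It vanishes along $D_j$ to some order $r_j\geq1$. We use the notation $\ov D_j$, $\ov N$, and $\ov\calT$ for the same objects on $\ov X$.

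Let $R\subseteq X\times\ov X$ be the zero scheme of the determinant of $\ov\calT_w\rightarrow N_z$. Its support is the locus where $\calT_z+\ov\calT_w\neq\frakt$. For $w\in\ov D_J$, its restriction to $X\times\{w\}$ is
\begin{equation}\label{eq_Rw}
R_w=\operatorname{div}\Big(\bigwedge_{j\in J}\nu_j\Big) \ .
\end{equation}
This is a divisor, since it misses $D_{J'}$ when $J'$ is disjoint from $J$. In particular $\Phi$ is dominant, so $\alpha(V)>0$.

To make $\Phi$ proper we pass to
\[
Y=\big\{(z,t)\in X\times T\ \big\vert\ t^{-1}z\in\ov X\big\} \ ,
\]
the fiber product of $X$ and $\ov X$ over the quotient stack $[\PP^{2n}/T]$. The action map $T\times\ov X\rightarrow\PP^{2n}$ is smooth, so $Y$ is smooth over $X$. It contains $V\times\ov V$ as a dense open subset, via the map
\[
\pi\colon Y\longrightarrow X\times\ov X,\qquad(z,t)\longmapsto(z,t^{-1}z) \ .
\]
The map $\Phi$ extends to the proper morphism $(z,t)\mapsto t$, whose fibers are the intersections $X\cap t\ov X$. The involution $\kappa$ extends as well.

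Let $F_j\subseteq Y$ be the preimage of $D_j$. Let $s$ and $s'$ be the affine coordinates defining $D_j$ and $\ov D_j$ on the two factors. Near a general point of $F_j$, the variety $Y$ is given by $s=us'$ in $X\times\ov X\times\C^\ast$. So there $\pi$ is a chart of the blow-up of $D_j\times\ov D_j$, with exceptional divisor $F_j$.

\subsection{Two bounds for one degree}
Suppose from now on that $V$ is multiHarnack. We write $E$ also for the closure in $X\times\ov X$ of the divisor from Section \ref{sec_curves}, and $\Et$ for its closure in $Y$. Then $E$ is a component of $R$. By the last assertion of Proposition \ref{prop_E}, it dominates both factors. If $m_j\geq0$ denotes the multiplicity of $E$ along $D_j\times\ov D_j$, then
\begin{equation}\label{eq_pullback}
\pi^\ast E=\Et+\sum_{j=0}^{2n}m_jF_j \ .
\end{equation}
Along $D_j\times\ov D_j$ a local equation of $E$ lies in $(s,s')^{m_j}$. For $w\in\ov D_J$ this gives
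\begin{equation}\label{eq_Ew}
R_w\ \geq\ E_w\ \geq\ \sum_{j\in J}m_jD_j \ .
\end{equation}
The same holds with the two factors exchanged.

\begin{lemma}\label{lem_mr}
We have $m_j\leq r_j$ for all $j$.
\end{lemma}

\begin{proof}
At a general point $p\in D_j$, the section $\nu_j/s^{r_j}$ gives a nonzero vector of $N_p$. The vectors $\nu_l(p)$ with $l\neq j$ span $N_p$, so $n-1$ of them complete this vector to a basis. For the resulting set $J\ni j$, the divisor \eqref{eq_Rw} has multiplicity $r_j$ along $D_j$. Now apply \eqref{eq_Ew}.
\end{proof}

Let $t\in Z$ be general and let $C$ be a component of the fiber $\Et_t$. It is a curve in $X\cap t\ov X$, and we denote its degree by $e$. By taking $t$ general, we can ensure that every such $C$ meets any given dense open subset of $\Et$.

\begin{lemma}\label{lem_upper}
We have $-\Et\cdot C\leq e\cdot\min_jm_j$.
\end{lemma}

\begin{proof}
Since $H^1(X,\calO_X)=0$, we have $\calO(E)\simeq L\boxtimes L'$ for line bundles $L$ on $X$ and $L'$ on $\ov X$ (see \cite[Exercise III.12.6]{Ha}). Let $k$ be an index for which $m_k$ is minimal, and split the other indices into two sets $J$ and $J'$. For $w\in\ov D_J$ we have $L\simeq\calO(E_w)$. The curve $C$ is not contained in $E_w$, as $E$ dominates $X$. So \eqref{eq_Ew} yields $L\cdot C\geq e\sum_{j\in J}m_j$. In the same way $L'\cdot t^{-1}C\geq e\sum_{j\in J'}m_j$. Since $F_j\cdot C=e$, equation \eqref{eq_pullback} gives $\Et\cdot C\geq-em_k$.
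\end{proof}

Let $g_1,g_2$ be local equations of $Z$ at $t$. Their pullbacks vanish on $\Et$, so they define two sections of $\calO(-\Et)$ near $\Et_t$. At a general point of $C$ these sections are the derivatives of $g_1\circ\Phi$ and $g_2\circ\Phi$ normal to $\Et$. Their ratio is therefore the map $\lambda$ of Corollary \ref{cor_lambda}. Let $q\geq1$ be the degree of $\lambda$ on the normalization $C'$ of $C$. Then
\begin{equation}\label{eq_pencil}
q\leq-\Et\cdot C \ ,
\end{equation}
with equality if and only if the two sections have no common zero on $C$.

\begin{lemma}\label{lem_lower}
For every $j$ we have $e_j\notin T_tZ$ and $\lambda^\ast[e_j]\geq r_jD_j\vert_{C'}$. In particular $q\geq er_j$.
\end{lemma}

\begin{proof}
By \eqref{eq_pencil} and Lemma \ref{lem_upper}, all $m_i$ are positive. So $E$ contains every $D_i\times\ov D_i$. Choose $J$ and $J'$ that have exactly one index in common and do not contain $j$. Then $E$ contains $D_J\times\ov D_{J'}$, and at these points $\calT_z+\ov\calT_w+\C e_j=\frakt$. This is an open condition, so $e_j\notin H$ at a general point of $C$.

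Let $Q$ be the pullback along $\lambda$ of the universal quotient bundle on $\PP(\frakt/T_tZ)$. Its general fiber is $\frakt/H$. The surjection $\frakt\otimes\calO_{C'}\rightarrow Q$ vanishes on $\calT$, and so it factors through $N$. The image of $e_j$ is a nonzero section of $Q$ with divisor $\lambda^\ast[e_j]$. Being the image of $\nu_j$, it vanishes on $r_jD_j\vert_{C'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_linear}]
If $X$ is linear, then $\alpha(V)=1$. A fiber over $S$ that consists of one point is real, so $V$ is multiHarnack.

Conversely, suppose that $V$ is multiHarnack. Since $Z\cap S$ is Zariski dense in $Z$, we may choose the general point $t$ above in $S$. For every component $C$ of $\Et_t$ and every $j$, we have
\[
er_j\ \leq\ q\ \leq\ -\Et\cdot C\ \leq\ em_j\ \leq\ er_j \ .
\]
So equality holds throughout. In particular
\begin{equation}\label{eq_fiber}
\lambda^\ast[e_j]=r_jD_j\vert_{C'} \ ,
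\end{equation}
and $g_1\circ\Phi$ and $g_2\circ\Phi$ generate the ideal of $\Et$ on a $\kappa$-invariant neighborhood $U$ of $\Et_t$.

It follows that $\Phi\vert_U$ lifts to a map $\widetilde\Phi$ into the blow-up of $T$ along $Z$. The scheme-theoretic preimage of the exceptional fiber $\ell=\PP(\frakt/T_tZ)$ is $\Et_t$, and on each of its components $\widetilde\Phi$ is the nonconstant map $\lambda$. Lemmas \ref{lem_real} and \ref{lem_unramified} now show:
\begin{itemize}
\item[($\ast$)] Every point of $\Et_t$ over a real point of $\ell$ is real, and $\widetilde\Phi$ is a local isomorphism at this point.
\end{itemize}

The point $[e_j]\in\ell$ is real. By ($\ast$) the divisor \eqref{eq_fiber} is reduced, and so $r_j=1$. Thus all coordinate hyperplanes cut out members of one pencil on $C'$, namely the pencil defined by $\lambda$. The coordinates $z_j$ therefore span a two-dimensional space on $C$. Hence $C$ is a line and $q=e=1$.

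By ($\ast$), each of these lines has infinitely many real points, so it is $\kappa$-invariant. If two of them met, their unique common point would be real. Then ($\ast$) would make $\Et_t$ smooth at this point, which is absurd. So the lines are disjoint. The scheme $\Et_t$ is a local complete intersection, and it is generically reduced by ($\ast$), hence reduced. Thus $C$ is a connected component of the scheme $\widetilde\Phi^{-1}(\ell)$, and it maps isomorphically onto $\ell$. Consequently $\widetilde\Phi$ is a local isomorphism along all of $C$. The canonical class of the blow-up has degree $-1$ on $\ell$, and so $K_Y\cdot C=-1$.

On the other hand, $Y$ has normal bundle $N\oplus\ov N$ in $\PP^{2n}\times T$. Adjunction gives
\[
-1=K_Y\cdot C=-(2n+1)+\deg N\vert_C+\deg\ov N\vert_{t^{-1}C} \ .
\]
The bundles $N(-1)$ and $\ov N(-1)$ are globally generated, so both degrees are at least $n$. Hence both are equal to $n$. The line bundle $\det(N(-1))$ defines the Gauss map of $X$, which therefore contracts $C$. By Zak's theorem \cite[Corollary I.2.8]{Za}, the Gauss map of a smooth nonlinear projective variety is finite. So $X$ is linear.
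\end{proof}

\section{The trace of the argument}\label{sec_trace}

In this section $n\geq2$, and $V$ is any variety whose amoeba map has finite fibers. We construct a continuous map $h\colon\R^{2n}\rightarrow\R^{2n}$ and describe its behavior at infinity.

\subsection{Construction}
Let $U\subseteq\R^{2n}$ be open, and let $f$ be a continuous vector-valued function on $V\cap\Log^{-1}(U)$. For a regular value $x\in U$ set
\[
\Tr f(x)=\sum_{z\in V,\ \Log z=x}\sgn(z)f(z) \ .
\]

\begin{lemma}\label{lem_trace}
The function $\Tr f$ extends continuously to $U$. If $f$ is locally constant, then so is $\Tr f$.
\end{lemma}

\begin{proof}
Let $p_1,\ldots,p_k$ be the preimages of an arbitrary point $x\in U$. By properness, the preimage of a small ball around $x$ is a disjoint union of small neighborhoods $W_i$ of the $p_i$. Each $W_i$ is proper over the ball. It therefore has a degree $d_i$, which is the sum of the signs in each of its regular fibers. Since regular fibers have bounded size, $\Tr f(x')$ tends to $\sum_id_if(p_i)$ as the regular value $x'$ tends to $x$. If $f$ is constant on each $W_i$, the two are equal.
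\end{proof}

Over a small ball $U$, the map $\Arg$ has a continuous branch $\theta\colon V\cap\Log^{-1}(U)\rightarrow\R^{2n}$. By Lemma \ref{lem_trace}, the traces of two branches differ by a locally constant function. Since $\R^{2n}$ is simply connected, there is a continuous map
\[
h\colon\R^{2n}\longrightarrow\R^{2n} \ ,
\]
unique up to a constant, such that $h-\Tr\theta$ is locally constant for every local branch $\theta$. In particular $h$ is locally constant outside of $\calA$.

To fix the constant, recall that $\calA$ lies within a bounded distance $b$ of a finite union $\Lambda$ of linear subspaces of dimension $n$. Indeed, choose a finite tropical basis of $V$ \cite[Section 2.6]{MS}. At a point of $V$, the two largest terms of each polynomial in this basis have bounded ratio. So $\calA$ is covered by finitely many polyhedra whose recession cones lie, up to sign, in $\trop(V)$. This fan has dimension $n$ \cite[Theorem 3.3.5]{MS}.

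Let $\Omega$ be the set of points at distance greater than $b$ from $\Lambda$. It is disjoint from $\calA$ and stable under multiplication by scalars greater than one. Since $n\geq2$, any two points of $\Omega$ can be joined by a path that avoids $\Lambda$, and a large multiple of this path lies in $\Omega$. So $\Omega$ is connected, and we normalize $h$ by
\[
h\vert_\Omega=0 \ .
\]
This normalization is not available for $n=1$.

\subsection{Behavior along a ray}\label{sec_ray}
Let $\rho\in\Z^{2n}$ be nonzero. After a monomial change of coordinates, $\rho$ is a positive multiple of the first basis vector. A hat will indicate that the first coordinate is omitted, so that $z=(z_1,\hat z)$. Let $D\subseteq(\C^\ast)^{2n-1}$ be the intersection of $\{z_1=0\}$ with the closure of $V$ in $\C\times(\C^\ast)^{2n-1}$. This algebraic set has complex dimension at most $n-1$. Let $B_\rho\subseteq\R^{2n-1}$ be the closure of the set of points over which $\Log\vert_D$ has an infinite fiber. Then $\dim B_\rho\leq2n-3$.

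\begin{proposition}\label{prop_ray}
Let $y\notin B_\rho$, and let $\hat\theta$ be a continuous branch of $\Arg$ on an open neighborhood $W\subseteq(\C^\ast)^{2n-1}$ of the finite set $D\cap\Log^{-1}(y)$. Then there are a ball $U$ around $y$ and $a\in\R$ such that $\hat z\in W$ for all $z\in V$ over $(-\infty,a)\times U$, and
\[
\hat h=\Tr\big(\hat\theta(\hat z)\big)\qquad\text{on }(-\infty,a)\times U \ .
\]
\end{proposition}

\begin{proof}
For a sequence in $V$ with $z_1\rightarrow0$ and $\Log\hat z\rightarrow y$, a subsequence of the $\hat z$ converges to a point of $D\cap\Log^{-1}(y)$. This gives $U$ and $a$. By Lemma \ref{lem_trace}, the difference of the two sides is a constant $\gamma_y$. We have to show that $\gamma_y=0$.

The set $\Log(D)$ is closed and nowhere dense. If $y'\in U\setminus\Log(D)$, then $(x_1,y')\notin\calA$ for $x_1\ll0$, and so $\hat h(x_1,y')=\gamma_y$. Hence the constants attached to two overlapping balls agree. The complement of $B_\rho$ is connected, so $\gamma_y$ does not depend on $y$.

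Finally, choose $x\in\Omega$ with $\hat x\notin B_\rho$, and let its first coordinate tend to $-\infty$. The distance from $x$ to a subspace in $\Lambda$ stays constant if this subspace contains $\rho$, and tends to infinity otherwise. So $(x_1,\hat x)\in\Omega$ for $x_1\ll0$. Both $h$ and the trace vanish there, and thus $\gamma_{\hat x}=0$.
\end{proof}

\section{Real curves and maximal volume}\label{sec_volume}

We now restrict $h$ to the curves of Section \ref{sec_family} in order to prove Theorem \ref{thm_volume}. Suppose that $V$ satisfies its assumptions and nevertheless has maximal volume. By \eqref{eq_bounds}, the variety $V$ is multiHarnack, and every regular value in $\calA$ has exactly two preimages, of opposite signs. So, by \eqref{eq_partner}:
\begin{itemize}
\item[($\dagger$)] If $c\in I$ satisfies $z(\kappa c)\neq z(c)$ and $\Log z(c)$ is a regular value, then the fiber over this value consists of $z(c)$ and $z(\kappa c)$.
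\end{itemize}
By Proposition \ref{prop_family} (i), such points $c$ are dense in $I$. Consider the continuous map
\[
\psi=h\circ\Log\circ z\colon I\longrightarrow\R^{2n} \ .
\]

\begin{lemma}\label{lem_dpsi}
Near a point $c\in C_t\cap I$ with $z(\kappa c)\neq z(c)$, the restriction of $\psi$ to $C_t$ is smooth, with differential $\pm2\im(d\log z)$.
\end{lemma}

\begin{proof}
Let $W_1\ni z(c)$ and $W_2\ni z(\kappa c)$ be as in the proof of Lemma \ref{lem_trace}. For a dense set of points $c'\in I$ near $c$, property ($\dagger$) gives $\sgn z(c')=d_1$ and $\sgn z(\kappa c')=-d_1$. So $d_1=\pm1$, and by continuity
\[
\psi(c')=d_1\big(\theta(z(c'))-\theta(z(\kappa c'))\big)+\text{const}
\]
for all $c'$ near $c$. On $C_t$ we have $\Arg z(\kappa c')=\Arg t-\Arg z(c')$, and the claim follows.
\end{proof}

Call a puncture of $C_t$ \emph{visible} if its order vector satisfies $P_t(\rho)\neq0$. The visible punctures are exactly the poles of $\omega$.

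\begin{lemma}\label{lem_ends}
For all $t\in\BB$ outside a nowhere dense set, the following holds. At every visible puncture of $C_t$, with order vector $\rho$, the distance from $\psi$ to the line $\R\rho$ tends to zero.
\end{lemma}

\begin{proof}
There are finitely many sections of punctures, so it is enough to treat one of them, say $t\mapsto p(t)$. Use the coordinates of Section \ref{sec_ray} for its order vector $\rho$. Then $\hat z$ extends over the section and defines a holomorphic map $\eta\colon\DD\rightarrow D$.

Let $\BB'\subseteq\BB$ be the open set on which $p(t)$ is visible and Proposition \ref{prop_family} (ii) holds. For $t\in\BB'$ the value $\lambda(p(t))$ is the ratio of two real residues. So $\kappa$ fixes $p(t)$, by Proposition \ref{prop_family} (iii). Equation \eqref{eq_partner} then gives
\[
\eta(t)\big/\ov{\eta(t)}=\hat t \ .
\]
Since $\rho\notin T_tZ$, the map $\Arg\circ\,\eta$ is an immersion on $\BB'$. Now $\BB'$ has dimension $2n-2$, and $D$ has real dimension at most $2n-2$. So, on a dense open subset of $\BB'$, the map $\eta$ is a local diffeomorphism into the smooth locus of $D$. At the image points $\Arg\vert_D$ is an immersion, and therefore so is $\Log\vert_D$. As $B_\rho$ is closed and has dimension at most $2n-3$, we conclude that $\Log\eta(t)\notin B_\rho$ for all $t$ in a dense open subset of $\BB'$.

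For such $t$, apply Proposition \ref{prop_ray} with $y=\Log\eta(t)$. By ($\dagger$), we have
\[
\hat\psi(c)=\pm\big(\hat\theta(\hat z(c))-\hat\theta(\hat z(\kappa c))\big)
\]
for a dense set of points $c\in I$ near $p(t)$. Both $\hat z(c)$ and $\hat z(\kappa c)$ tend to $\eta(t)$ as $c\rightarrow p(t)$. Since $\psi$ is continuous, it follows that $\hat\psi$ tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_volume}]
Fix $t\in\BB$ for which Proposition \ref{prop_family} (ii) and Lemma \ref{lem_ends} hold. Let $G$ be obtained from $C_t\setminus\Fix\kappa$ by removing finitely many points: the punctures, the common zeros of $\omega_1$ and $\omega_2$, and the points with $z(\kappa c)=z(c)$. Set
\[
\varphi=P_t\circ\psi\colon G\longrightarrow\R^2 \ .
\]
By Lemma \ref{lem_dpsi} we have $d\varphi=\pm2\im\omega$, with a locally constant sign. By Proposition \ref{prop_family} (iii), the ratio $\omega_1/\omega_2$ is nowhere real on $G$. So $\varphi$ is a local diffeomorphism, and $\varphi(G)$ is a nonempty open set.

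Near a point of $C_t\setminus G$, the set $G$ is either a punctured disc or a pair of half-discs. There are two cases.
\begin{itemize}
\item If the point is not a visible puncture, then $\omega$ is holomorphic there, and $\varphi$ extends continuously from each of these pieces. The form $\im\omega$ vanishes along $\Fix\kappa$, because $z/\ov z=t$ there. So the points of this kind contribute only finitely many limit values of $\varphi$.
\item A visible puncture lies on $\Fix\kappa$, and $\omega$ has a simple pole with real residue there. So $\varphi$ is bounded on both half-discs. By Lemma \ref{lem_ends}, its limit values lie on the line $\R P_t(\rho)$.
\end{itemize}

Since $C_t$ is compact, $\varphi(G)$ is bounded, and its boundary is contained in finitely many lines through the origin. Choose a ray from the origin that meets $\varphi(G)\setminus\{0\}$ and lies in none of these lines. The ray eventually leaves $\varphi(G)$, so it contains a boundary point other than the origin. This is a contradiction.
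\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_volume}]
Set $V=X\cap T$. We have $\alpha(V)\leq d^2$, and the volume vanishes if $\alpha(V)=0$. By Theorem \ref{thm_volume}, it is therefore enough to show that the amoeba map has finite fibers.

The fiber over $x$ consists of the fixed points in $V$ of $\sigma(z)=e^{2x}/\ov z$. If it is infinite, then $V\cap\sigma(V)$ contains a curve. Choose a branch of this curve that leaves $T$, and let $a_0,\ldots,a_{2n}$ be the orders of the homogeneous coordinates along it. These orders are not all equal. Every point of $X$ has at least $n+1$ nonzero coordinates, so the minimum of the $a_j$ is attained at least $n+1$ times. The same argument, applied to the image of the branch under $\sigma$, shows that the maximum is attained at least $n+1$ times. This is impossible with $2n+1$ indices.
\end{proof}

\end{document}
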